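\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\defeq}{\vcentcolon=}
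\DeclareMathOperator{\Spec}{Spec}

\title{Synthetic quasicoherence on large Zariski sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A module in the big Zariski topos of a scheme is synthetically quasicoherent
if, in the internal language, each function from a finitely presented affine
scheme to the module has a unique algebraic expression. Blechschmidt proved that
this condition characterizes the quasicoherent modules, provided that either the
site or the module satisfies a finiteness hypothesis.

We settle the remaining case, that of arbitrary modules on the large sites
defined by a Grothendieck universe or as in the Stacks Project. The
characterization holds on such a site if and only if each of its rings is
smaller than every measurable cardinal. With no assumption on cardinals, we give
a presentation of every synthetically quasicoherent module in terms of
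ultrapowers of the affine line, and we find a stronger internal condition which
characterizes quasicoherence on all large sites. As a consequence, the synthetic
descriptions of open and closed immersions are correct on all of these sites.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Synthetic quasicoherence}

The big Zariski topos~$\Zar(S)$ of a scheme~$S$ contains a distinguished ring
object~$R$, the functor of points of the affine line. The internal language of
the topos allows us to treat sheaves of modules and of algebras as if they were
ordinary modules and algebras over~$R$. In this language, the \emph{synthetic
spectrum}~$\Spec(\cA)$ of an $R$-algebra~$\cA$ is the set of $R$-algebra
homomorphisms~$\cA \to R$, and for any $R$-module~$E$ there is an evaluation map
\[ \ev_{\cA} : E \otimes_R \cA \lra [\Spec(\cA), E], \qquad
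  x \otimes a \longmapsto (\varphi \mapsto \varphi(a) x) \]
into the set of all $E$-valued functions on the spectrum.
Blechschmidt calls~$E$ \emph{synthetically quasicoherent} if this map is
bijective whenever~$\cA$ is finitely
presented~\cite[Definition~18.18]{blechschmidt}. His definitions of open
immersions, closed immersions and schemes in synthetic algebraic geometry all
rest on this notion.

The link with ordinary algebraic geometry is~\cite[Theorem~18.19]{blechschmidt}.
It states that quasicoherent modules are synthetically quasicoherent, and that a
synthetically quasicoherent module~$E$ is quasicoherent under any one of three
hypotheses:
\begin{enumerate}
\item[(a)] the site is \emph{parsimonious}, that is, it contains only schemes
which are locally of finite presentation over~$S$;
\item[(b)] $E$ turns directed limits of schemes with affine transition maps into
colimits;
\item[(c)] $E$ is finitely presented from the internal point of view.
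\end{enumerate}

\subsection*{Large sites}

Algebraic geometers commonly work with much larger sites, consisting of all
$S$-schemes in a Grothendieck universe or in one of the partial universes of the
Stacks Project. On such a site the theorem leaves open whether synthetic
quasicoherence captures quasicoherence. The difficulty is that the internal
condition only compares the values of~$E$ on two rings if one is finitely
presented over the other. It makes no visible assertion about the relation
between~$E(\ZZ)$ and~$E(\QQ)$, for instance, and hypothesis~(b) amounts to
postulating the missing information.

We determine exactly when the hypotheses can be dropped
(Theorem~\ref{thm:main}).
\begin{quote}
\emph{Over a nonempty base scheme, all synthetically quasicoherent modules on a
large site are quasicoherent if and only if each ring of the site is smaller
than every measurable cardinal.}
\end{quote}
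In particular no hypothesis is needed if~$S$ is of finite type over~$\ZZ$
or~$\CC$ and one uses the smallest uncountable Grothendieck universe. If there
are no measurable cardinals, then no hypothesis is needed for any base scheme
and any site.

The counterexamples are the ultrapowers~$R_\cU$ of the affine line with respect
to nonprincipal countably complete ultrafilters~$\cU$. They raise two further
questions: what all the synthetically quasicoherent modules look like, and
whether quasicoherence can still be expressed in the internal language. We
answer both, for every large site and without any assumption on cardinals
(Theorem~\ref{thm:structure} and Theorem~\ref{thm:internal}).
\begin{quote}
\emph{A module is synthetically quasicoherent if and only if it is, locally
on~$S$, the cokernel of a morphism between direct sums of divided powers
$\Gamma^n(R_{\cU_1} \oplus \cdots \oplus R_{\cU_r})$, where the~$\cU_\nu$ are
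countably complete ultrafilters.}

\medskip
\emph{A module is quasicoherent if and only if, from the internal point of view,
$\ev_\cA$ is bijective for every finitely generated algebra~$\cA$ which is itself
synthetically quasicoherent.}
\end{quote}
Along the way, we weaken hypothesis~(c) to the requirement that~$E$ is locally a
quotient of some quasicoherent module (Theorem~\ref{thm:quotient}). In
Section~\ref{sect:applications} we use these results to remove the restrictions
on the site from the synthetic descriptions of open immersions, closed
immersions and spectra.

The proofs exploit that a grading on a ring~$C$ induces a grading on~$E(C)$.
Since a grading is a coaction of a Laurent polynomial ring in a single variable,
this is a consequence of the internal condition, even though a grading can
constrain infinitely many elements at once. We use one grading to handle
arbitrarily many relations (Section~\ref{sect:quotients}) and a family of
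gradings to handle arbitrarily many generators (Section~\ref{sect:polynomial}).
Set theory enters only in the second step.

\subsection*{Limitations}

Our arguments are external and take place in~ZFC. We do not derive the results
from the axioms of synthetic algebraic geometry, and we make no claim about a
constructive metatheory. We have nothing to add for the parsimonious sites, where
Blechschmidt's characterization is already unconditional.

\subsection*{Related work}

For the module~$E = R$, synthetic quasicoherence is an internal form of an axiom
of Kock~\cite[Section~I.12]{kock}. It is one of the three axioms on which
Cherubini, Coquand and Hutzler base synthetic algebraic geometry in homotopy type
theory~\cite{cch}; their model uses finitely presented algebras. Williams adopts
Blechschmidt's condition as the definition of a quasicoherent module and deduces
descent properties from it~\cite[Section~7]{williams}. For large sites we know of
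no earlier comparison result beyond~\cite[Theorem~18.19]{blechschmidt}.

The appearance of measurable cardinals has well-known precedents, from which we
borrow. Trnkov\'a~\cite{trnkova} and Blass~\cite{blass} showed that every exact
endofunctor of the category of sets is isomorphic to the identity if and only if
there are no measurable cardinals. The counterexamples there are ultrapowers as
well. The combinatorics of Section~\ref{sect:polynomial} is modeled on the
theorems of Specker, \L o\'s and Eda on homomorphisms~$\ZZ^I \to \ZZ$
(see~\cite[Chapter~III]{eklof-mekler}). Attaching to an element the filter of
subsets which support it is also the starting point of the work of B\"orger and
Garner on functors preserving finite coproducts, and
Theorem~\ref{thm:structure} is similar in spirit to Garner's description of
those functors by ultrapowers~\cite{garner}.

On the algebraic side, gradings on the values of a module-valued functor are used
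in the chapter on adequate modules of the Stacks Project~\cite{stacks}. The
graded ring in Section~\ref{sect:quotients} is a variant of the deformation to
the normal cone~\cite[Chapter~5]{fulton}. Section~\ref{sect:structure} relies on
Roby's theory of polynomial laws~\cite{roby}.

\subsection*{Notational conventions}

Rings are commutative and unital. Internal statements are interpreted as
in~\cite[Sections~2 and~14]{blechschmidt}. We write~$E(B)$ for the sections of a
sheaf~$E$ over an $S$-scheme~$\Spec(B)$, and~$\alpha_* : E(B) \to E(C)$ for the
map induced by a homomorphism~$\alpha : B \to C$. The polynomial ring in
variables~$X_i$, $i \in I$, is written~$B[X_I]$. If~$e \in E(B[X_I])$ and
if~$x \in C^I$ is a family of elements of a $B$-algebra~$C$, then~$e(x) \in E(C)$
denotes the image of~$e$ under the substitution~$X_i \mapsto x_i$.

\section{Synthetic quasicoherence from the external point of view}
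\label{sect:external}

\subsection{The choice of site}

We fix a scheme~$S$ and an uncountable cardinal~$\lambda$ which is greater than
the cardinality of~$\Gamma(W,\cO_S)$ for each affine open~$W \subseteq S$. A set
or a ring is \emph{small} if its cardinality is less than~$\lambda$. Quotients of
small rings are small, and so are polynomial rings over small rings in a small
set of variables.

\begin{defn}\label{defn:site}
The \emph{large site} with bound~$\lambda$ is the category of $S$-schemes of the
form~$\Spec(B)$, where~$B$ is a small ring, with the Zariski topology. We
write~$\Zar(S)$ for its topos of sheaves and~$R$ for the sheaf of
rings~$B \mapsto B$.
\end{defn}

This covers both constructions by universes discussed
in~\cite[Section~15]{blechschmidt}. An uncountable Grothendieck universe is of
the form~$V_\lambda$ with~$\lambda$ inaccessible, and up to isomorphism it
contains exactly the small rings. A partial universe of the Stacks Project which
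contains~$\Spec(B)$ also contains a copy of~$\Spec(C)$
whenever~$|C| \leq \max\{|B|,\aleph_0\}$~\cite[Tag~000H]{stacks}, so its affine
objects are again delimited by an uncountable cardinal. In both cases,
discarding the objects which are not affine does not change the topos.

For an object~$\Spec(B)$ of the site, the slice of~$\Zar(S)$ over it
is~$\Zar(\Spec(B))$, formed with the same bound. We write~$E|_B$ for the
restriction of a sheaf~$E$ to this slice. By a \emph{module} without further
qualification we mean an $R$-module in~$\Zar(S)$; its values need not be small.
For a module~$E$ and a small $B$-algebra~$C$ there is the \emph{base change map}
\[ \beta_{C|B} : E(B) \otimes_B C \lra E(C). \]

A module is \emph{quasicoherent} if it is isomorphic to the module~$\cE^\Zar$
obtained by pulling back a quasicoherent $\cO_S$-module~$\cE$ to all objects of
the site. This condition is local on~$S$~\cite[Lemma~18.17]{blechschmidt}, as is
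any condition formulated in the internal language. We can therefore usually
assume that~$S$ is affine. \emph{Whenever the letter~$k$ appears, it is understood
that~$S = \Spec(k)$, and $k$-algebras are small unless stated otherwise.} In this
case the quasicoherent modules are the functors~$M^\Zar : B \mapsto M \otimes_k B$
for $k$-modules~$M$. Thus~$E$ is quasicoherent if and only if the
morphism~$E(k)^\Zar \to E$ with components~$\beta_{B|k}$ is an isomorphism.

\subsection{Finitely presented base change}

Let~$E$ be a module, let~$\Spec(B)$ be an object of the site and let~$C$ be a
small $B$-algebra. In~$\Zar(\Spec(B))$, the synthetic spectrum of~$C^\Zar$ is
represented by~$\Spec(C)$~\cite[Proposition~18.8]{blechschmidt}. Hence the
sheaf~$[\Spec(C^\Zar),E]$ is given by~$B' \mapsto E(B' \otimes_B C)$. The tensor
product~$E \otimes_R C^\Zar$ is the sheafification of the presheaf
\[ F_C : B' \longmapsto E(B') \otimes_B C, \]
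and the evaluation map of~$C^\Zar$ is induced by the base change maps
\begin{equation}\label{eq:ev}
  F_C(B') \lra E(B' \otimes_B C).
\end{equation}
The following translation is implicit in the proof
of~\cite[Theorem~18.19]{blechschmidt}.

\begin{prop}\label{prop:external}
A module is synthetically quasicoherent if and only if~$\beta_{C|B}$ is bijective
for every object~$\Spec(B)$ of the site and every finitely presented
$B$-algebra~$C$. Any presheaf of $R$-modules with the latter property is a sheaf.
\end{prop}

\begin{proof}
Let~$F$ be a presheaf of $R$-modules such that~$F(B)[f^{-1}] \to F(B[f^{-1}])$ is
bijective for all~$B$ and all~$f \in B$. Then~$F$ is a sheaf, because the
sequence~$0 \to M \to \prod_i M[f_i^{-1}] \to \prod_{i,j} M[(f_if_j)^{-1}]$ is
exact for any $B$-module~$M$ and any finite family~$(f_i)_i$ generating the unit
ideal. This proves the second claim.

Assume that the base change maps of~$E$ along finitely presented algebras are
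bijective. An algebra which is finitely presented from the internal point of view
is locally of the form~$C^\Zar$ with~$C$ finitely presented. Its evaluation map
is therefore an isomorphism by~\eqref{eq:ev}.

Conversely, let~$E$ be synthetically quasicoherent. For finitely presented~$C$,
the morphism~\eqref{eq:ev} then becomes an isomorphism after sheafifying its
domain, so it suffices to show that~$F_C$ is a sheaf. If~$C = B[f^{-1}]$,
then~$F_C$ is the objectwise colimit of the sequence~$E|_B \to E|_B \to \cdots$ of
multiplications by~$f$. It is a sheaf since the topology is generated by finite
coverings. Hence~$E$ commutes with localization at an element, on every object of
the site. The same is then true for~$F_C$ with~$C$ arbitrary, and~$F_C$ is a sheaf
by the first paragraph.
\end{proof}

\begin{cor}\label{cor:closure}
Direct sums, cokernels and tensor products of synthetically quasicoherent modules
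are computed objectwise and are synthetically quasicoherent. If a morphism
between synthetically quasicoherent modules is an epimorphism of sheaves, it is
surjective on every object of the site.
\end{cor}

\begin{proof}
The three objectwise constructions commute with extension of scalars, so
Proposition~\ref{prop:external} applies. For the last claim, consider the
cokernel.
\end{proof}

In particular, \cite[Lemma~18.25]{blechschmidt} holds for the large sites, a
point which was left open there.

\subsection{Gradings}

For a synthetically quasicoherent module~$E$, we use the identifications
\[ E(B[s]) = E(B)[s], \qquad E(B[s^{\pm1}]) = E(B)[s^{\pm1}], \qquad
  E(B/(f)) = E(B)/fE(B) \]
provided by Proposition~\ref{prop:external} without further comment. A
\emph{graded $k$-algebra} is a $\ZZ$-graded $k$-algebra~$C$ such that~$k$ maps
to~$C_0$. Its \emph{coaction} is the homomorphism $\delta : C \to C[s^{\pm1}]$
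which maps~$c \in C_n$ to~$cs^n$.

\begin{lemma}\label{lemma:grading}
Let~$E$ be a synthetically quasicoherent module and let~$C$ be a graded
$k$-algebra. Set~$E(C)_n \defeq \{ e \in E(C) \mid \delta_* e = e s^n \}$.
\begin{enumerate}
\item $E(C) = \bigoplus_{n \in \ZZ} E(C)_n$ is a graded $C$-module. The grading is
preserved by graded homomorphisms~$C \to C'$ and by morphisms~$E \to E'$ of
synthetically quasicoherent modules.
\item If~$C_n = 0$ for all~$n < 0$, then~$E(C)_n = 0$ for all~$n < 0$.
\item If~$B$ is placed in degree~$0$ and~$t$ in degree~$1$, then~$E(B) = E(B)_0$
and $E(B[t])_n = E(B) t^n$ for~$n \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$e \in E(C)$ and write~$\delta_* e$ as a finite sum~$\sum_n e_n s^n$
with~$e_n \in E(C)$. Setting~$s = 1$ gives~$e = \sum_n e_n$. There are two
homomorphisms~$C[s^{\pm1}] \to C[u^{\pm1},s^{\pm1}]$ which agree on the image
of~$\delta$: one applies the coaction, written with the variable~$u$, to the
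coefficients, and the other substitutes~$us$ for~$s$. Applying both
to~$\delta_* e$ and comparing the coefficients of~$s^n$ shows
that~$e_n \in E(C)_n$. The sum of the~$E(C)_n$ is direct because the components of
an element can be read off from its image under~$\delta_*$. The rest of~(1)
follows from~$\delta_*(ce) = \delta(c)\, \delta_* e$ and from naturality.

In the situation of~(2), the coaction factors over~$C[s]$. In~(3), the coaction
of~$B$ is the inclusion~$B \to B[s^{\pm1}]$, so~$E(B) = E(B)_0$.
Hence~$E(B)t^n \subseteq E(B[t])_n$ by~(1), and these subgroups already
span~$E(B[t])$.
\end{proof}

\section{Quotient rings}
\label{sect:quotients}

Proposition~\ref{prop:external} describes the effect of imposing finitely many
relations. To impose arbitrarily many, we pass to a ring in which all of them are
multiples of a single element.

\begin{prop}\label{prop:quotient}
Let~$E$ be a synthetically quasicoherent module. Let~$P$ be a $k$-algebra,
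let~$f = (f_j)_{j \in J}$ be a small family of elements of~$P$ and
set~$B \defeq P/(f_j)_j$. Then the map~$E(P) \to E(B)$ is surjective, and its
kernel is
\[ \{ d(f) \mid d \in E(P[Y_J]),\ d(0) = 0 \}. \]
\end{prop}

\begin{proof}
We grade~$P[t,Y_J]$ by placing~$P$ in degree~$0$, $t$ in degree~$1$ and
the~$Y_j$ in degree~$-1$, and consider the graded $k$-algebra
\[ C \defeq P[t,Y_J]/(tY_j - f_j)_{j \in J}. \]
Since~$C/(t) = B[Y_J]$, there is an isomorphism of graded modules
\begin{equation}\label{eq:fiber}
  E(C)/tE(C) \cong E(B[Y_J]).
\end{equation}
We also use the two homomorphisms of $P$-algebras
\begin{align*}
  \rho &: C \lra P, & t &\longmapsto 1, & Y_j &\longmapsto f_j, \\
  \sigma &: C \lra B[t], & t &\longmapsto t, & Y_j &\longmapsto 0.
\end{align*}
The second one is graded.

To verify surjectivity, let~$b \in E(B)$. Its image in~$E(B[Y_J])$ has degree
zero, so by~\eqref{eq:fiber} it lifts to an element~$c \in E(C)_0$.
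Then~$\sigma_* c$ lies in~$E(B[t])_0 = E(B)$ and therefore takes the same value
at~$t = 0$ and at~$t = 1$. The composite of~$\sigma$ with~$t \mapsto 0$
is~$C \to B[Y_J] \to B$, where the second map sends the~$Y_j$ to zero. Thus the
first value is~$b$. The composite of~$\sigma$ with~$t \mapsto 1$ is~$\rho$ followed
by~$P \to B$, because the~$f_j$ vanish in~$B$. Thus the second value is the image
of~$\rho_* c \in E(P)$. Since~$P$ and~$f$ were arbitrary, we have shown that~$E$
preserves all surjections of $k$-algebras.

The elements~$d(f)$ with~$d(0) = 0$ lie in the kernel, since~$d(f)$ and~$d(0)$
have the same image in~$E(B)$. Conversely, let~$e \in E(P)$ vanish in~$E(B)$. Its
image in~$E(C)$ has degree zero and vanishes in~$E(B[Y_J])$.
By~\eqref{eq:fiber}, this image is~$tc$ for some~$c \in E(C)_{-1}$.
Applying~$\rho_*$ gives~$e = \rho_* c$. By what we have just shown,~$c$ lifts to an
element~$\tilde c \in E(P[t,Y_J])$, and after passing to a homogeneous component
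we may assume that~$\tilde c$ has degree~$-1$. Set
\[ d \defeq \tilde c(1,Y) \in E(P[Y_J]). \]
Then~$d(f) = \rho_* c = e$. Furthermore~$\tilde c(t,0)$ lies in~$E(P[t])_{-1}$,
which is zero by Lemma~\ref{lemma:grading}. Hence~$d(0) = \tilde c(1,0) = 0$.
\end{proof}

\begin{cor}\label{cor:polynomial-test}
Let~$E \to E'$ be a morphism of synthetically quasicoherent modules. If it is
bijective on~$k[X_I]$ for all small sets~$I$, then it is an isomorphism.
\end{cor}

\begin{proof}
Write a given $k$-algebra as~$B = P/(f_j)_{j \in J}$ with~$P = k[X_I]$, where~$I$
and~$J$ are small. Proposition~\ref{prop:quotient} expresses~$E(B)$, naturally
in~$E$, in terms of the two maps~$E(P[Y_J]) \rightrightarrows E(P)$, and both~$P$
and~$P[Y_J]$ are polynomial rings over~$k$.
\end{proof}

\begin{lemma}\label{lemma:injective}
Let~$E$ be a synthetically quasicoherent module.
\begin{enumerate}
\item The map~$\beta_{B[X_I]|B}$ is injective for any $k$-algebra~$B$ and any
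small set~$I$.
\item If~$\beta_{k[X_I]|k}$ is surjective for all small sets~$I$, then~$E$ is
quasicoherent.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of~$E(B)[X_I]$ lies in~$E(B)[X_{I_0}] = E(B[X_{I_0}])$ for some finite
subset~$I_0$. It is recovered from its image in~$E(B[X_I])$ by setting the other
variables to zero. This proves~(1). Claim~(2) follows from~(1) and
Corollary~\ref{cor:polynomial-test}, applied to~$E(k)^\Zar \to E$.
\end{proof}

\begin{thm}\label{thm:quotient}
A synthetically quasicoherent module which is, locally on~$S$, a quotient of a
quasicoherent module is quasicoherent. In particular, this holds if the module is
finitely generated from the internal point of view.
\end{thm}

\begin{proof}
We may assume that~$S = \Spec(k)$ and that there is an epimorphism~$M^\Zar \to E$.
It is objectwise surjective by Corollary~\ref{cor:closure} and it factors
over~$E(k)^\Zar$. Hence Lemma~\ref{lemma:injective}(2) applies. A finitely
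generated module is locally a quotient of some~$R^n$.
\end{proof}

\section{Polynomial rings}
\label{sect:polynomial}

An element~$e \in E(B[X_I])$ can be pictured as a function~$x \mapsto e(x)$ which
is polynomial in any finitely many of its arguments. We now determine to what
extent such a function depends only on finitely many arguments. Recall that an
ultrafilter is \emph{countably complete} if it is closed under countable
intersections. Principal ultrafilters are countably complete. The following lemma
is standard in the theory of slender groups.

\begin{lemma}\label{lemma:filter}
Let~$\cF$ be a filter on a set~$I$, possibly the improper one. Assume that every
map~$I \to \NN$ is bounded on some member of~$\cF$. Then~$\cF$ is the intersection
of finitely many countably complete ultrafilters.
\end{lemma}

\begin{proof}
Suppose that the Boolean algebra~$\cP(I)/\cF$ is infinite. Then it contains an
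infinite sequence of pairwise disjoint nonzero elements. We can represent them by
pairwise disjoint subsets~$I_0,I_1,\ldots$, by removing from each representative
the earlier ones. Let~$w : I \to \NN$ take the value~$n$ on~$I_n$ and the value~$0$
elsewhere. There are~$n \in \NN$ and~$J \in \cF$ such that~$w \leq n$ on~$J$.
Then~$I_{n+1}$ is disjoint from~$J$, so its class is zero, a contradiction.

Hence~$\cP(I)/\cF$ is finite, and~$\cF$ is the intersection of the finitely many
ultrafilters containing it. Let~$\cU$ be one of them. If~$\cU$ is not countably
complete, there are sets~$J_0,J_1,\ldots \in \cU$ with empty intersection.
Let~$w(i)$ be the least~$n$ such that~$i \notin J_n$. For some~$n$, the
set~$\{ i \mid w(i) \leq n \}$ belongs to~$\cF \subseteq \cU$. This is impossible,
since it is disjoint from~$J_0 \cap \cdots \cap J_n$.
\end{proof}

\begin{prop}\label{prop:support}
Let~$E$ be a synthetically quasicoherent module, let~$B$ be a $k$-algebra and
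let~$I$ be a small set. For any~$e \in E(B[X_I])$ there are distinct countably
complete ultrafilters~$\cU_1,\ldots,\cU_r$ on~$I$, where~$r \geq 0$, with the
following property: If~$C$ is a small $B$-algebra and if~$x,x' \in C^I$ agree
$\cU_\nu$-almost everywhere for each~$\nu$, then~$e(x) = e(x')$.
\end{prop}

\begin{proof}
Set~$P \defeq B[X_I]$. For~$J \subseteq I$, let~$\pi_J$ be the $B$-algebra
endomorphism of~$P$ which fixes the variables indexed by~$J$ and sends the others
to zero. Since~$\pi_I$ is the identity
and~$\pi_J \circ \pi_{J'} = \pi_{J \cap J'}$, the set
\[ \cF \defeq \{ J \subseteq I \mid (\pi_J)_* e = e \} \]
is a filter on~$I$.

We verify the hypothesis of Lemma~\ref{lemma:filter}. Given~$w : I \to \NN$, we
grade~$P$ by placing~$B$ in degree~$0$ and~$X_i$ in degree~$w(i)$. By
Lemma~\ref{lemma:grading}, we can write~$e = e_0 + \cdots + e_n$
with~$e_m \in E(P)_m$. Set~$J \defeq \{ i \mid w(i) \leq n \}$. The truncated
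coaction
\[ \bar\delta : P \lra P[s]/(s^{n+1}) \]
kills the variables~$X_i$ with~$i \notin J$,
so~$\bar\delta \circ \pi_J = \bar\delta$. As~$\pi_J$ is graded, applying both sides
to~$e$ yields the identity
\[ \sum_{m=0}^n \bigl((\pi_J)_* e_m\bigr) s^m = \sum_{m=0}^n e_m s^m \]
in~$E(P[s]/(s^{n+1})) = \bigoplus_{m=0}^n E(P) s^m$. Comparing coefficients, we
find that~$J \in \cF$, and~$w$ is bounded on~$J$.

Thus~$\cF = \cU_1 \cap \cdots \cap \cU_r$ with distinct countably complete
ultrafilters~$\cU_\nu$. If~$x$ and~$x'$ are as in the statement, the
set~$J \defeq \{ i \mid x_i = x_i' \}$ belongs to~$\cF$. The two
substitutions~$P \to C$ agree after precomposing with~$\pi_J$, and~$\pi_J$
fixes~$e$. Hence~$e(x) = e(x')$.
\end{proof}

\section{The role of measurable cardinals}
\label{sect:measurable}

An uncountable cardinal~$\kappa$ is \emph{measurable} if it carries a nonprincipal
$\kappa$-complete ultrafilter. Let~$\mu$ be the least measurable cardinal, and
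let~$\mu \defeq \infty$ if there is none. By a theorem of Ulam and Tarski, a set
carries a nonprincipal countably complete ultrafilter if and only if its
cardinality is at least~$\mu$~\cite[Chapter~10]{jech}.

\subsection{Base change below the first measurable cardinal}

\begin{prop}\label{prop:below}
Let~$E$ be a synthetically quasicoherent module and let~$B$ be a $k$-algebra.
Let~$C = B[X_I]/(f_j)_{j \in J}$, where~$I$ and~$J$ are small sets of cardinality
less than~$\mu$. Then~$\beta_{C|B}$ is bijective.
\end{prop}

\begin{proof}
Set~$P \defeq B[X_I]$ and let~$e \in E(P)$. The ultrafilters provided by
Proposition~\ref{prop:support} are principal. Hence there is a finite
subset~$I_0 \subseteq I$ such that~$e$ is unchanged by setting the variables outside
of~$I_0$ to zero. Therefore~$e$ comes from~$E(B[X_{I_0}]) = E(B)[X_{I_0}]$. Together
with Lemma~\ref{lemma:injective}(1), this shows that~$\beta_{P|B}$ is bijective.

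The same argument shows that~$E(P[Y_J]) = E(P)[Y_J]$. The elements~$d$ appearing in
Proposition~\ref{prop:quotient} are thus the polynomials without constant term,
and the surjection~$E(P) \to E(C)$ has the kernel~$\sum_j f_j E(P)$. This means
that~$\beta_{C|P}$ is bijective, and the claim follows by composition.
\end{proof}

\subsection{Ultrapowers of the affine line}

\begin{defn}
Let~$\cU$ be a countably complete ultrafilter on a small set~$I$. The
\emph{ultrapower}~$R_\cU$ is the presheaf~$B \mapsto B^I/\cU$ of families modulo
equality almost everywhere. It is an $R$-algebra by the diagonal map.
\end{defn}

If~$\cU$ is principal, then~$R_\cU \cong R$.

\begin{prop}\label{prop:ultrapower}
The ultrapower~$R_\cU$ is a synthetically quasicoherent module. If~$\cU$ is
nonprincipal and~$S$ is nonempty, then~$R_\cU$ is not quasicoherent.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:external}. A finitely presented algebra is obtained
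by finitely many steps, each of which adjoins one variable or imposes one
relation, so it suffices to consider~$B \to B[t]$ and~$B \to B/(f)$. By countable
completeness, the degrees in a family of polynomials are bounded almost
everywhere. Hence~$R_\cU(B[t]) = R_\cU(B)[t]$. Since forming ultrapowers is an exact
functor on $B$-modules, we also have~$R_\cU(B/(f)) = R_\cU(B)/fR_\cU(B)$.

For the second claim we may assume that~$S = \Spec(k)$ with~$k \neq 0$. Any element
in the image of
\[ (k^I/\cU) \otimes_k k[X_I] \lra k[X_I]^I/\cU \]
is represented by a family whose members all lie in~$k[X_{I_0}]$, for a single
finite subset~$I_0 \subseteq I$. Such a family can agree with~$(X_i)_{i \in I}$ only
at indices in~$I_0$, and~$I_0 \notin \cU$. Hence this base change map is not
surjective.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:main}
Let~$S$ be a nonempty scheme and let~$\Zar(S)$ be defined using the large site with
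bound~$\lambda$. The following statements are equivalent:
\begin{enumerate}
\item Every synthetically quasicoherent module in~$\Zar(S)$ is quasicoherent.
\item Every synthetically quasicoherent $R$-algebra in~$\Zar(S)$ is quasicoherent.
\item There is no measurable cardinal less than~$\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication ``(1)~$\Rightarrow$~(2)'' is trivial. If~$\mu < \lambda$, then the
small set~$\mu$ carries a nonprincipal countably complete ultrafilter, so~(2) fails
by Proposition~\ref{prop:ultrapower}. For ``(3)~$\Rightarrow$~(1)'' we may assume
that~$S = \Spec(k)$. Any $k$-algebra~$B$ has a presentation by small sets of
generators and relations, and these have cardinality less than~$\lambda \leq \mu$.
Hence~$\beta_{B|k}$ is bijective by Proposition~\ref{prop:below}.
\end{proof}

\begin{rem}
Measurable cardinals are inaccessible~\cite[Chapter~10]{jech}. If~$\mu$ exists,
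then~$V_\mu$ is therefore a Grothendieck universe, and condition~(3) holds for the
smallest uncountable universe containing a given scheme~$S \in V_\mu$. Under the
axiom of constructibility there are no measurable
cardinals~\cite[Chapter~17]{jech}, and~(1) holds for all~$S$ and~$\lambda$. On the
other hand, a proof in~ZFC that~(1) holds for~$S = \Spec(\ZZ)$ and all~$\lambda$
would refute the existence of measurable cardinals.
\end{rem}

\section{An internal characterization of quasicoherence}
\label{sect:internal}

To exclude the ultrapowers, we need more test algebras than the finitely presented
ones, and we need to single them out in the internal language.
Theorem~\ref{thm:quotient} makes this possible: it guarantees that synthetic
quasicoherence has the intended meaning for finitely generated algebras.

For an ideal~$\aaa$ of a ring~$B$ of the site, let~$J_\aaa$ be the kernel
of~$R|_B \to (B/\aaa)^\Zar$. Its value on a $B$-algebra~$C$ is~$\aaa C$. The internal
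statement ``$J_\aaa = (0)$'' thus holds over~$C$ if and only if~$B \to C$ factors
over~$B/\aaa$.

\begin{thm}\label{thm:internal}
Let~$\Zar(S)$ be defined using any large site. The following statements about a
module~$E$ are equivalent:
\begin{enumerate}
\item $E$ is quasicoherent.
\item From the internal point of view, the map
$\ev_\cA : E \otimes_R \cA \to [\Spec(\cA),E]$ is bijective for every finitely
generated $R$-algebra~$\cA$ which is synthetically quasicoherent as a module.
\item From the internal point of view, $E$ is synthetically quasicoherent, and for
every ideal~$J \subseteq R$ such that~$R/J$ is synthetically quasicoherent,
\[ \forall x \,{:}\, E.\ \bigl(J = (0) \Rightarrow x = 0\bigr)
  \Longrightarrow x \in JE. \]
\end{enumerate}
\end{thm}

\begin{proof}
For ``(1)~$\Rightarrow$~(2)'', let such an algebra~$\cA$ be given over an
object~$\Spec(B)$ of the site. After passing to a covering, we may assume that~$\cA$
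is a quotient of the quasicoherent algebra~$R[T_1,\ldots,T_n]$. By
Theorem~\ref{thm:quotient} and Corollary~\ref{cor:closure}, we
have~$\cA \cong C^\Zar$ for a quotient~$C$ of~$B[T_1,\ldots,T_n]$. The ring~$C$ is
small, and the maps~\eqref{eq:ev} are bijective because~$E$ is quasicoherent.
Hence~$\ev_\cA$ is an isomorphism.

For ``(2)~$\Rightarrow$~(3)'', note that finitely presented algebras are
quasicoherent and therefore synthetically quasicoherent. Thus~(2) implies that~$E$
is synthetically quasicoherent. The spectrum of~$R/J$ has at most one element, and
it has one if and only if~$J = (0)$. The displayed formula therefore expresses the
injectivity of~$\ev_{R/J}$.

For ``(3)~$\Rightarrow$~(1)'', we may assume that~$S = \Spec(k)$. Let~$I$ be a small
set, let~$P \defeq k[X_I]$ be graded by total degree, and let~$\aaa$ be the ideal
generated by the variables. The module~$R|_P/J_\aaa = (P/\aaa)^\Zar$ is synthetically
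quasicoherent. If~$e \in E(P)$ satisfies~$e(0) = 0$, then~$e$ vanishes over every
$P$-algebra on which~$J_\aaa = (0)$ holds. By~(3), it vanishes in
\[ (E|_P/J_\aaa E|_P)(P) = \bigl(E|_P \otimes_R (P/\aaa)^\Zar\bigr)(P)
  = E(P)/\aaa E(P), \]
where the second identification is by Corollary~\ref{cor:closure}.

For an arbitrary element~$e \in E(P)$ we can apply this observation to~$e - e(0)$,
regarding~$E(k)$ as a submodule of~$E(P)_0$. We obtain~$E(P) = E(k) + \aaa E(P)$, and
by taking homogeneous components
\[ E(P)_n \subseteq E(k) + \sum_{i \in I} X_i\, E(P)_{n-1}. \]
Since~$E(P)_n = 0$ for~$n < 0$, induction on~$n$ shows that~$E(k)$ generates the
$P$-module~$E(P)$. Thus~$E$ is quasicoherent by Lemma~\ref{lemma:injective}(2).
\end{proof}

\section{The structure of synthetically quasicoherent modules}
\label{sect:structure}

Over an affine base, the quasicoherent modules are the cokernels of morphisms
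between free modules. We now prove the corresponding statement for synthetically
quasicoherent modules. Throughout this section~$S = \Spec(k)$.

\subsection{Divided powers}

Let~$M$ and~$N$ be modules over an ordinary ring~$B$. A \emph{homogeneous polynomial
law} of degree~$n$ from~$M$ to~$N$ is a family of maps
$q_C : M \otimes_B C \to N \otimes_B C$, natural in the not necessarily small
$B$-algebra~$C$, such that~$q_C(cv) = c^n q_C(v)$ for~$c \in C$. As every $B$-algebra
is canonically a filtered colimit of finitely presented ones, it is equivalent to
give such a natural family for the finitely presented algebras only. We need two
facts about the $n$-th divided power~$\Gamma^n_B(M)$ and the canonical
map~$\gamma_n : M \to \Gamma^n_B(M)$~\cite[Chapters~III and~IV]{roby}.
\begin{itemize}
\item The canonical map~$\Gamma^n_B(M) \otimes_B C \to \Gamma^n_C(M \otimes_B C)$ is
bijective for any $B$-algebra~$C$. In this way~$\gamma_n$ becomes a homogeneous
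polynomial law of degree~$n$.
\item Composition with~$\gamma_n$ is a bijection from the linear
maps~$\Gamma^n_B(M) \to N$ to the homogeneous polynomial laws of degree~$n$ from~$M$
to~$N$.
\end{itemize}
If~$V$ is a synthetically quasicoherent module, then so
is~$\Gamma^n(V) : B \mapsto \Gamma^n_B(V(B))$, by the first fact and
Proposition~\ref{prop:external}. The second fact carries over as follows.

\begin{lemma}\label{lemma:roby}
Let~$V$ and~$E$ be synthetically quasicoherent modules. Let~$q : V \to E$ be a morphism
of sheaves of sets such that~$q(bv) = b^n q(v)$ for all $k$-algebras~$B$
and all~$b \in B$, $v \in V(B)$. Then there is a unique morphism of
modules~$\varphi : \Gamma^n(V) \to E$ with~$\varphi \circ \gamma_n = q$.
\end{lemma}

\begin{proof}
Let~$B$ be a $k$-algebra. For finitely presented $B$-algebras~$C$, the maps
\[ V(B) \otimes_B C = V(C) \xrightarrow{\ q\ } E(C) = E(B) \otimes_B C \]
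form a homogeneous polynomial law. Let~$\varphi_B : \Gamma^n_B(V(B)) \to E(B)$ be the
corresponding linear map. Any~$\varphi$ as in the statement has the
component~$\varphi_B$ at~$B$, because its component at such an algebra~$C$ is obtained
from its component at~$B$ by extension of scalars. This proves uniqueness.

It remains to check that the maps~$\varphi_B$ are natural. A homomorphism~$B \to B'$
gives two $B$-linear maps~$\Gamma^n_B(V(B)) \to E(B')$, one passing through~$E(B)$ and
the other through~$\Gamma^n_{B'}(V(B'))$. On a finitely presented $B$-algebra~$C$,
where~$E(B') \otimes_B C = E(B' \otimes_B C)$, the corresponding polynomial laws are
\[ V(C) \xrightarrow{\ q\ } E(C) \lra E(B' \otimes_B C)
  \quad\text{and}\quad
  V(C) \lra V(B' \otimes_B C) \xrightarrow{\ q\ } E(B' \otimes_B C). \]
These agree by the naturality of~$q$, so the two linear maps agree.
\end{proof}

\subsection{Presentations}

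\begin{defn}
A module is \emph{elementary} if it is of the form
\[ \Gamma^n(R_{\cU_1} \oplus \cdots \oplus R_{\cU_r}), \]
where~$n,r \geq 0$ and the~$\cU_\nu$ are countably complete ultrafilters on small sets.
\end{defn}

If all the ultrafilters are principal, this module is finite free.

\begin{lemma}\label{lemma:generator}
Let~$E$ be a synthetically quasicoherent module, let~$I$ be a small set and
let~$e \in E(k[X_I])$ be homogeneous with respect to the total degree. Then there are
an elementary module~$G_e$ and a morphism~$\varphi_e : G_e \to E$ such that:
\begin{enumerate}
\item The element~$e$ lies in the image of~$G_e(k[X_I])$.
\item If~$\psi : E \to E'$ is a morphism into a synthetically quasicoherent module
and~$\psi(e) = 0$, then~$\psi \circ \varphi_e = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$n \geq 0$ be such that~$e$ has degree~$n$. Choose~$\cU_1,\ldots,\cU_r$ as in
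Proposition~\ref{prop:support} and set~$V \defeq \bigoplus_\nu R_{\cU_\nu}$. Finitely
many distinct ultrafilters contain pairwise disjoint sets, so the natural
map~$p : B^I \to V(B)$ is surjective for each $k$-algebra~$B$. By the choice of the
ultrafilters, there is therefore a unique morphism~$q : V \to E$ of sheaves of sets
with~$q(p(x)) = e(x)$ for all~$B$ and all~$x \in B^I$.

The identity~$e(sX) = s^n e$ holds in~$E(k[X_I])[s^{\pm1}]$, hence
in~$E(k[X_I])[s]$. Substituting gives~$e(bx) = b^n e(x)$ for~$b \in B$. Thus
Lemma~\ref{lemma:roby} provides a morphism~$\varphi_e$ from~$G_e \defeq \Gamma^n(V)$
to~$E$, and it maps~$\gamma_n(p(X))$ to~$e$. If~$\psi(e) = 0$,
then~$\psi \circ q = 0$ by the surjectivity of~$p$, and~$\psi \circ \varphi_e = 0$ by the
uniqueness part of Lemma~\ref{lemma:roby}.
\end{proof}

\begin{thm}\label{thm:structure}
Let~$S$ be affine and let~$\Zar(S)$ be defined using any large site. A module~$E$ is
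synthetically quasicoherent if and only if there is an exact sequence
\[ G' \lra G \lra E \lra 0 \]
in which~$G$ and~$G'$ are direct sums of elementary modules.
\end{thm}

\begin{proof}
The ``if'' direction follows from Proposition~\ref{prop:ultrapower} and
Corollary~\ref{cor:closure}, since divided powers preserve synthetic quasicoherence.

For the converse, let~$G$ be the direct sum of the modules~$G_e$ of
Lemma~\ref{lemma:generator}, where~$I$ ranges over the cardinals less than~$\lambda$
and~$e$ over the homogeneous elements of~$E(k[X_I])$. The resulting
morphism~$\psi : G \to E$ is surjective on all small polynomial rings over~$k$. Now
apply the same lemma to~$G$, and let~$G'$ be the direct sum of the modules~$G_g$,
where~$I$ is as before and~$g$ ranges over the homogeneous elements of~$G(k[X_I])$
with~$\psi(g) = 0$. The composite~$G' \to G \to E$ is zero by part~(2) of the lemma.

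The kernel of~$G(k[X_I]) \to E(k[X_I])$ is generated by homogeneous elements, by
Lemma~\ref{lemma:grading}, and is therefore the image of~$G'(k[X_I])$. Hence the
morphism from the cokernel of~$G' \to G$ to~$E$ is bijective on all small polynomial
rings over~$k$. It is an isomorphism by Corollary~\ref{cor:polynomial-test}.
\end{proof}

As synthetic quasicoherence is a local condition, the theorem also describes the
synthetically quasicoherent modules over an arbitrary base scheme.

\begin{rem}
The ultrapowers alone do not suffice as generators. Let~$k$ be a field, let~$\cU$ be
a nonprincipal countably complete ultrafilter on a small set~$I$, and
let~$B \defeq k[X_I]/(X_iX_j)_{i,j}$ be graded by total degree. The value on~$B$ of any
ultrapower is concentrated in degrees~$0$ and~$1$. The same is then true for any
synthetically quasicoherent quotient of a direct sum of ultrapowers. However,
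let~$Q$ be the quotient of~$R_\cU(B)$ by the submodule generated by its part of degree
zero. The variables act trivially on~$Q$, and the class~$\xi \in R_\cU(B)$
of~$(X_i)_i$ is nonzero in~$Q$, as in the proof of
Proposition~\ref{prop:ultrapower}. Hence~$\xi \otimes \xi$ is nonzero
in~$Q \otimes_B Q = Q \otimes_k Q$, so it is a nonzero element of degree~$2$
of~$(R_\cU \otimes_R R_\cU)(B)$.
\end{rem}

\section{Applications to synthetic algebraic geometry}
\label{sect:applications}

In this section, $S$ is an arbitrary scheme and~$\Zar(S)$ is defined using an
arbitrary large site. We make no assumption on measurable cardinals.

\subsection{Open and closed immersions}

Following~\cite[Sections~19.5 and~19.6]{blechschmidt}, the inclusion of a
subsheaf~$Z \subseteq X$ is a \emph{synthetic open immersion} if, internally, for
every~$x \,{:}\, X$ there is an ideal~$J \subseteq R$ such that~$R/J$ is synthetically
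quasicoherent and such that~$x \in Z$ is equivalent to~$1 \in J$. \emph{Synthetic closed
immersions} are defined in the same way, with ``$J = (0)$'' in place of ``$1 \in J$''.
The comparisons with the usual notions
in~\cite[Propositions~19.13 and~19.32]{blechschmidt} assume, in one direction, that
the site is parsimonious or that the ideals are finitely generated. Neither
assumption is needed.

\begin{prop}
An inclusion~$Z \subseteq X$ in~$\Zar(S)$ is a synthetic open (respectively closed)
immersion if and only if, for every object~$\Spec(B)$ of the site and
every~$x \in X(B)$, the preimage of~$Z$ under~$x$ is the functor of points of an open
(respectively closed) subscheme of~$\Spec(B)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:quotient}, the ideals~$J \subseteq R|_B$ with synthetically
quasicoherent quotient are exactly the ideals~$J_\aaa$ for~$\aaa \subseteq B$. Over a
$B$-algebra~$C$, the statement ``$1 \in J_\aaa$'' holds if and only if~$\Spec(C)$ maps
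into the open subscheme~$D(\aaa)$, and ``$J_\aaa = (0)$'' holds if and only if it maps
into the closed subscheme~$V(\aaa)$. The internal condition therefore says that the
preimage of~$Z$ is given by an open (respectively closed) subscheme locally
on~$\Spec(B)$. Such subschemes are covered by objects of the site and are thus
determined by their functors of points. Hence they agree on overlaps and glue.
\end{proof}

\subsection{Synthetic spectra}

Although a synthetically quasicoherent algebra may fail to be quasicoherent, its
spectrum does not detect this failure.

\begin{prop}\label{prop:spectrum}
Let~$\cA$ be a synthetically quasicoherent $R$-algebra. There is a quasicoherent
quotient algebra~$\bar\cA$ of~$\cA$ such that, for every object~$\Spec(B)$ of the site,
every homomorphism from~$\cA|_B$ to a quasicoherent algebra factors over~$\bar\cA|_B$.
In particular,~$\Spec(\cA) = \Spec(\bar\cA)$ is the functor of points of a scheme which
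is affine over~$S$.
\end{prop}

\begin{proof}
The stated property determines the quotient uniquely and is inherited by open
subschemes of~$S$. We may therefore assume that~$S = \Spec(k)$.

Consider first an elementary module~$\Gamma^n(V)$, where~$V = \bigoplus_\nu R_{\cU_\nu}$
and~$\cU_\nu$ is an ultrafilter on~$I_\nu$. Let~$\varepsilon : V \to V$ be the projection
onto the summands whose ultrafilter is principal. The image of the
idempotent~$\Gamma^n(\varepsilon)$ is a finite free module. We claim that every
morphism~$\varphi : \Gamma^n(V)|_B \to M^\Zar$, where~$M$ is a $B$-module,
satisfies~$\varphi = \varphi \circ \Gamma^n(\varepsilon)$.

Let~$I$ be the disjoint union of the sets~$I_\nu$, and let~$I' \subseteq I$ be the union
of those whose ultrafilter is nonprincipal. Let~$p : C^I \to V(C)$ be the natural
surjection and set~$q \defeq \varphi \circ \gamma_n$. Then~$h \defeq q(p(X))$ is a
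polynomial in~$M[X_I]$ such that~$q(p(x)) = h(x)$ for all small $B$-algebras~$C$ and
all~$x \in C^I$. Setting finitely many of the variables indexed by~$I'$ to zero does
not change~$p(X)$, so it does not change~$h$. As only finitely many variables occur
in~$h$, none of those indexed by~$I'$ do. Since~$\varepsilon(p(x))$ is obtained by
setting the coordinates of~$x$ indexed by~$I'$ to zero, we
get~$q = q \circ \varepsilon$. The claim follows from Lemma~\ref{lemma:roby}, applied
over~$\Spec(B)$.

By Theorem~\ref{thm:structure}, there is an epimorphism~$\psi : G \to \cA$ from a direct
sum of elementary modules. Let~$\eta : G \to G$ be the sum of the idempotents just
constructed, and let~$\bar\cA$ be the cokernel of
\[ \cA \otimes_R G \lra \cA, \qquad a \otimes g \longmapsto a\,\psi(g - \eta(g)). \]
This is a quotient algebra of~$\cA$, and it is synthetically quasicoherent by
Corollary~\ref{cor:closure}. As a module, it is a quotient of the free
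module~$\eta(G)$. Hence it is quasicoherent by Theorem~\ref{thm:quotient}. If~$\theta$
is a homomorphism from~$\cA|_B$ to a quasicoherent algebra,
then~$\theta \circ \psi = \theta \circ \psi \circ \eta$ by the claim, so~$\theta$ factors
over~$\bar\cA|_B$.

The sections of~$\Spec(\cA)$ over~$B$ are the homomorphisms~$\cA|_B \to R|_B$.
Therefore $\Spec(\cA) = \Spec(\bar\cA)$, and this sheaf is the functor of points of a
relative spectrum by~\cite[Proposition~18.8]{blechschmidt}.
\end{proof}

It follows that a sheaf~$X$ is the functor of points of a scheme affine over~$S$ as
soon as~$[X,R]$ is synthetically quasicoherent and~$X \to \Spec([X,R])$ is an
isomorphism. In~\cite[Proposition~18.9]{blechschmidt} this was shown for parsimonious
sites and for finitely presented~$[X,R]$.

\begin{ex}
Let~$\cU$ be nonprincipal. By the claim in the preceding proof, every linear
morphism~$R_\cU|_B \to R|_B$ is zero. Thus the synthetic spectrum of~$R_\cU$ is empty,
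although~$R \to R_\cU$ is injective.
\end{ex}

\section{Finer topologies}

Let~$\tau$ be the \'etale, smooth, syntomic or fppf topology on the category of
Definition~\ref{defn:site}. Synthetic quasicoherence can be interpreted in the topos
of $\tau$-sheaves. A priori the resulting condition is different, since the tensor
product in the evaluation map is now sheafified with respect to~$\tau$.

\begin{prop}
A presheaf of $R$-modules is a synthetically quasicoherent module in the topos of
$\tau$-sheaves if and only if it is one in~$\Zar(S)$. Theorems~\ref{thm:main},
\ref{thm:internal} and~\ref{thm:structure} hold for the topos of $\tau$-sheaves as well.
\end{prop}

\begin{proof}
We check that Proposition~\ref{prop:external} holds for~$\tau$. The topology is
generated by finite families of flat and finitely presented morphisms between affine
schemes. By faithfully flat descent, a presheaf of modules whose base change maps
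along such morphisms are bijective is a $\tau$-sheaf. This replaces the first
paragraph of the proof, and the second paragraph is unchanged.

For the third paragraph, let~$E$ be synthetically quasicoherent in the topos of
$\tau$-sheaves. If~$C$ is flat and finitely presented over~$B$, then by Lazard's
theorem it is a filtered colimit of finite free $B$-modules. Thus~$F_C$ is a filtered
colimit of finite sums of copies of~$E|_B$, hence a $\tau$-sheaf, and~$\beta_{C|B}$ is
bijective. Consequently, for arbitrary~$C$, the presheaf~$F_C$ commutes with flat and
finitely presented base change and is a $\tau$-sheaf. So~$\beta_{C|B}$ is bijective for
all finitely presented~$C$.

This proves the first claim, and Corollary~\ref{cor:closure} follows for~$\tau$ as
before. Theorems~\ref{thm:main} and~\ref{thm:structure} are therefore statements about
the same functors, direct sums and cokernels in both toposes. The proof of
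Theorem~\ref{thm:internal} applies with a $\tau$-covering in place of the Zariski
covering in its first paragraph.
\end{proof}

\section{Outlook}

\subsection*{Internal proofs}
Theorem~\ref{thm:internal} suggests taking its condition~(3) as the definition of
quasicoherence when doing synthetic algebraic geometry beyond finite presentation.
It would be useful to have a short list of axioms, valid on the large sites, from
which the implication ``(3)~$\Rightarrow$~(2)'' and the closure properties of
Corollary~\ref{cor:closure} can be derived internally.

\subsection*{Derived algebraic geometry}
The condition of Proposition~\ref{prop:external} makes sense for complexes of modules
over animated rings. Our proof of Proposition~\ref{prop:quotient} lifts elements
along~$E(C) \to E(C/(t))$, which has no evident analogue for unbounded complexes. We do
not know which set-theoretical hypothesis, if any, makes the derived version of
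Theorem~\ref{thm:main}(1) true.

\end{document}
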